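\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\Kee}{\mathbb K}
\newcommand{\Cee}{\mathbb C}
\newcommand{\Zee}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fcv}{\mathfrak{cv}}
\newcommand{\fvect}{\mathfrak{vect}}
\newcommand{\fcvect}{\mathfrak{cvect}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bA}{\bar A}
\newcommand{\swap}{(\leftrightarrow)}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ssec}{\subsection*}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Explicit brackets in all characteristics]{The exceptional prolongs of
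$\fcvect(m;\underline N|n)$ and their brackets in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shchepochkina and Post described the exceptional Lie superalgebra
$\fcvect(0|3)_*$ over $\Cee$ by glued pairs of generating functions. We solve
the same prolongation problem in every characteristic, with the Grassmann
algebra $\Lambda(3)$ replaced by any finite-dimensional divided power
superalgebra $A$. When the top degree of $A$ is at least $3$, we also find all
faithful irreducible graded modules whose prolong gains elements of positive
degree on adding the center. For $\fcvect(0|3)_*$ and its twin in
characteristic $3$ we obtain a parametrization without gluing, one bracket
formula without denominators, and a tensor whose conformal symmetries form the
algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Over $\Cee$ there are five exceptional simple Lie superalgebras of vector fields
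\cite{Sh,K,LS}. One of them, $\fcvect(0|3)_*$, is also known as
$\mathfrak{vle}(4|3)$ or $E(3,6)$. It is the Cartan prolong of
$\Pi(\Lambda(3)/\Cee)$ under the action of $\fvect(0|3)$ and the scalars.
Shchepochkina and Post \cite{ShP} found all its vector fields. They encoded them
by pairs of functions, subject to an identification, and gave a bracket table
with sixteen cases. Both the identification and the table use a right inverse
of the odd Laplacian, which divides by degrees and so requires characteristic
$0$. They also asked for the geometric meaning of their equations
\cite[Remark 2.5]{ShP}.

Here we remove the restrictions on the characteristic and on the indeterminates.
Let $A=\cO(m;\underline N|n)$ be a finite-dimensional divided power superalgebra
over a field $\Kee$ of characteristic $p\ge0$, and let $t$ be its top degree.
Put $\bA=A/\Kee$, $\fv=\fvect(m;\underline N|n)$ and $\fcv=\fv\oplus\Kee d$,
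where $d$ acts as the identity on every module. Call a faithful $\fv$-module $V$
\emph{exceptional} if $(V,\fcv)_*\ne(V,\fv)_*\oplus\Kee d$. We have $t=3$ in
exactly three cases:
\[
\text{(I) }A=\Lambda(3),\ p\text{ arbitrary};\quad
\text{(II) }A=\cO(1;1|1),\ p=3;\quad
\text{(III) }A=\cO(1;2),\ p=2 .
\]
We prove the following.
\begin{enumerate}
\item Let $t\ge3$. A faithful irreducible $\Zee$-graded module of finite
dimension is exceptional if and only if $t=3$ and it is $\Pi\bA$ or, for
$p\neq2$, the module $\Vol_0$ of volume forms with zero integral (Theorem 2.1).
\item For $V=\bA$ and $V=\Pi\bA$, all elements and brackets of $(V,\fcv)_*$ are
given explicitly, for every $A$ and every $p$ (1.2, 2.2, 3.2, 4.1).
\item In cases (I) and (II), the algebra $(\Pi\bA,\fcv)_*$ is parametrized by
$12$ and $9$ free functions, respectively. Its bracket is one first order
formula with integer coefficients. We decide its simplicity for all heights of
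the coordinates (Theorems 3.2, 4.1, 4.2).
\item In these two cases the defining equations say that $\cL_DT=\lambda T$ for
an explicit tensor $T$ (Theorem 5.1). This answers the question above.
\end{enumerate}

Let us separate these results from earlier work. Over $\Cee$, statement (1) is
part of the classification \cite{K,LS}, and $\Vol_0$ yields $\mathfrak{kas}$. The
degree count in Step 1 of our proof is used over $\Cee$ in \cite{LS}. Cheng and
Kac \cite{CK} described the abstract algebra $E(3,6)$ by vector fields,
$\fsl(2)$-currents and $1$-forms twisted by half-densities. Our bracket is
modelled on theirs, and we claim nothing new for it as an abstract bracket over
$\Cee$.

Modular versions of $\mathfrak{vle}(4|3)$, including $p=2$, are studied in
\cite{BGLLS}, building on \cite{ShP} and partly by computer. The algebra of case
(II) should be the algebra $\mathfrak{Bj}(3;N|3)$, found by computer in
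\cite{BGL} and regraded in \cite{KLS}; see 4.3. So we do not claim new simple
algebras. The new results are the completeness of the list in positive
characteristic, the uniform solution with its bracket, and the tensor $T$.
For the depth $2$ realization $\mathfrak{vle}(3|6)$, a preserved structure of a
different kind, a system of Pfaff equations, was found by Larsson \cite{La}.
Modules without a $\Zee$-grading, which occur only for $p>0$, are not treated
here.

The field $\Kee$ is algebraically closed; this is needed only in Theorem 2.1.

\section*{\S 0. Background}

\ssec{0.1} The superalgebra $\cO(m;\underline N|n)$ has $m$ even and $n$ odd
indeterminates. An even indeterminate $x_i$ of \emph{height} $N_i$ has divided
powers $x_i^{(k)}$ for $k<p^{N_i}$. Infinite height means that $k$ is unbounded,
and for $p=0$ this is the only option. The Lie superalgebra
$\fvect(m;\underline N|n)$ consists of the fields $\sum f_i\partial_i$. Parity is
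denoted by $|\cdot|$.

For $p=2$ we forget parities and treat an odd indeterminate as an even one of
height $1$. Our statements then concern Lie algebras. The super prolongs are
recovered by giving the odd coordinates height $1$.

For $p\ne2$ we use the even rules \cite{DM}. That is, we extend scalars by a
Grassmann algebra with infinitely many generators and write multilinear formulas
only for arguments of a prescribed parity. ``Constants'' may lie in this
Grassmann algebra.

\ssec{0.2} Let $x_1,\dots,x_s$, where $s=m+n$, be the indeterminates of
$A=A_0\oplus\dots\oplus A_t$. Then $t=n+\sum(p^{N_i}-1)$, and $A_t$ is spanned by
one monomial $\tau$. We have $\fv=\fv_{-1}\oplus\dots\oplus\fv_{t-1}$. Put
$W=\fv_{-1}$ and $E=\sum x_i\partial_i$.

The map $\zeta\mapsto\zeta\tau$ is a bijection $W\to A_{t-1}$, and $WA_j=A_{j-1}$
for $j\le t$. Only constants are killed by all of $W$. If $t\geq 2$, no nonzero
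$\zeta\in W$ kills $A_2$.

For even $Z\in\fv$ put $\Div Z=\sum(-1)^{|x_i|}\partial_i(Zx_i)$. Then
\[
Zf+(\Div Z)f\ \text{ has no component in }A_t, \tag{0.1}
\]
because it is a sum of derivatives. The module $\Vol^\kappa$ is $A$ with the
action $Zf+\kappa(\Div Z)f$. By (0.1), $\Vol_0:=A_{<t}$ is a submodule of
$\Vol^1$, dual to $\bA$ up to parity. We give it the parity inherited from $A$.

The module $\bA$ is irreducible. Indeed, differentiation takes any nonzero class
to a nonzero linear one, and $\fv$ maps the latter onto $\bA$. It is faithful
if $t\geq2$.

\ssec{0.3. Cartan prolongs} Let $\fg_0\subset\fgl(V)$, and let $\cO(V)$ be the
divided power algebra in the coordinates on $V$. All heights of these
coordinates are infinite unless stated otherwise. For finite heights one keeps
the fields whose coefficients lie in the smaller algebra.

Let $z$ be the generic point of $V$. A vector field $D$ is determined by the
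$V$-valued function $\Phi=Dz$. Write $\nabla_v$ for the derivative along $v$. The
prolong $(V,\fg_0)_*=\bigoplus\fg_k$ consists of the fields whose Jacobian
$J:v\mapsto\nabla_v\Phi$ lies in $\cO(V)\otimes\fg_0$. Equivalently, $\fg_k$ is
the space of supersymmetric $(k+1)$-linear maps $V^{k+1}\to V$ which belong to
$\fg_0$ as functions of the last argument.

Let $V$ be a faithful $\fv$-module. Since $\fv$ has no center, $\fcv$ acts
faithfully too. For $D\in(V,\fcv)_*$ denote by $\lambda_D$ the coefficient of
$d$ in $J$. The Jacobian of $[D,D']$ is $DJ'-D'J+[J',J]$, so
\[
\lambda_{[D,D']}=D\lambda_{D'}-D'\lambda_D. \tag{0.2}
\]
The module $V$ is exceptional if and only if some $\lambda_D$ is nonconstant.
After differentiating $D$, we may then assume that $D\in\fg_1$.

For $V=\Pi^\varepsilon\bA$ we regard $z$, $v$ and $\Phi$ as functions of $x$ of
parity $\varepsilon$. They are taken modulo terms independent of $x$, and
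$\equiv$ denotes equality in this sense. An even field $D$ lies in $(V,\fcv)_*$
if and only if
\[
\nabla_v\Phi\equiv Zv+\lambda v\quad\text{for all }v, \tag{0.3}
\]
for some even $Z\in\cO(V)\otimes\fv$ and $\lambda\in\cO(V)$.

\section*{\S 1. The structure of the prolong without the center}

In this section $t\ge3$ and $V=\Pi^\varepsilon\bA$. A \emph{multiderivation} is a
multilinear operation on $A$ given by a field from $\fv$ in each argument.

\begin{stm}{1.1. Lemma}
Let $v\mapsto Z_v$ be an even linear map $V\to\fv$. Suppose that
$c(v,v')=Z_vv'-Z_{v'}v$ is a constant for all $v,v'$. Then $c=0$.
\end{stm}

\begin{proof}
For linear $v'$ we have $Z_vv'=Z_{v'}v+c(v,v')$, and a field is determined by its
values on linear functions. Hence $Z_v=B(v,\cdot)+\zeta_v$. Here $B$ is the
biderivation with $B(v,v')=Z_{v'}v$ for linear $v'$, and $\zeta_v\in W$ agrees
with $c(v,\cdot)$ on $A_1$. Therefore
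\[
c(v,v')=C(v,v')+\zeta_vv'-\zeta_{v'}v,\qquad C(v,v')=B(v,v')-B(v',v). \tag{1.1}
\]
On $A_1\times A_1$ we have $C=-c$, so $C$ has constant coefficients.

Take $v'\in A_t$ and $v\in A_j$ with $2\le j<t$. The three terms of (1.1) have
the distinct positive degrees $j+t-2$, $t-1$ and $j-1$, so each vanishes. Thus
$\zeta_v=0$ for all $v\in A_{\ge2}$. By (1.1) and degrees, $C$ vanishes on
$A_{\ge2}\times A_{\ge2}$.

For $v\in A_2$ the linear field $Y=C(v,\cdot)$ therefore kills $\tau$ and
$W\tau$. Then $[Y,W]\tau=0$, whence $Y=0$. Now for $v'\in A_1$ the constant field
$C(\cdot,v')$ kills $A_2$, so $C=0$. It follows that $\zeta_v=0$ for linear $v$
as well, and $c=0$.
\end{proof}

Let $q_i$ be indeterminates of parity $|x_i|+\varepsilon$, the even ones of
infinite height. In $f\in A\otimes\cO(q)$ we may substitute $q_i=\partial_iz$,
using the divided powers of $\cO(V)$. Explicitly,
$(\varphi g)^{(k)}=\varphi^{(k)}g^k$ for an even coordinate $\varphi$ and even
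$g\in A$; a product of two odd factors has no higher divided powers; sums are
expanded binomially. The chain rule holds for both $\partial_i$ and $\nabla_v$.
Define the Hamilton--Jacobi field $D_f$ by
\[
D_fz=f(x,\partial_1z,\dots,\partial_sz).
\]

\begin{stm}{1.2. Theorem}
The map $f\mapsto D_f$ is a bijection of $(A\otimes\cO(q))/\Kee$ onto
$(V,\fv)_*$. For $f,g$ of parity $\varepsilon$,
\[
[D_f,D_g]=D_{\{f,g\}},\qquad
\{f,g\}=\sum_i\Big(\frac{\partial f}{\partial x_i}\frac{\partial g}{\partial q_i}
-\frac{\partial g}{\partial x_i}\frac{\partial f}{\partial q_i}\Big).
\]
\end{stm}

\begin{proof}
We have $\nabla_v(D_fz)=\sum\partial_iv\cdot\partial f/\partial q_i$. This is
(0.3) with $\lambda=0$.

Conversely, an element of $\fg_k$ with $k\geq0$ has the form
$Z(v_1,\dots,v_k)v_{k+1}$, where $Z$ is symmetric and takes values in $\fv$. By
Lemma 1.1 this expression is symmetric in $v_k,v_{k+1}$ as an element of $A$, and
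not only of $\bA$. So it is a symmetric multiderivation. Such a multiderivation
is the $(k+1)$-st differential of $f(x,\partial z)$ for exactly one $f$ of degree
$k+1$ in $q$. Functions of $x$ alone give $\fg_{-1}$.

Finally, $D_f(D_gz)=\sum\partial_i\big(f(x,\partial z)\big)\,\partial g/\partial q_i$.
The terms containing second derivatives of $z$ are symmetric in $f$ and $g$, so
they cancel in the commutator.
\end{proof}

For $A=\Lambda(n)$, $\varepsilon=1$ and $\Kee=\Cee$, this is the known
isomorphism with $\mathfrak{le}(n;n)$; see \cite{Sh} and \cite[Lemma 1.3]{ShP}.

\section*{\S 2. The exceptional modules}

\begin{stm}{2.1. Theorem}
Let $t\ge3$, and let $V$ be a faithful irreducible $\Zee$-graded $\fv$-module of
finite dimension. Then $V$ is exceptional if and only if $t=3$ and either
$V\cong\Pi\bA$, or $p\ne2$ and $V\cong\Vol_0$.
\end{stm}

\begin{proof}
Write $V=V_0\oplus\dots\oplus V_h$ with $V_0,V_h\ne0$. A vector of $V_j$ killed by
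$W$ generates a submodule of $V_{\ge j}$. Hence the common kernel of $W$ is
$V_0$, all the $V_j$ are nonzero, and $V_0$ is irreducible over $\fv_0$. No
nonzero $\zeta\in W$ kills $V_1$, since such $\zeta$ form a proper submodule of
the irreducible $\fv_0$-module $W$. Faithfulness on $\fv_{t-1}$ gives
$h\ge t-1$.

Suppose that $V$ is exceptional. The map $\fg_1\to V^*$, $D\mapsto\lambda_D$, is
a nonzero homomorphism of graded modules, so it is onto. Choose a homogeneous
$F\in\fg_1$ of degree $-h$ for the grading of $V$, with
$0\neq\lambda_F\in V_h^*$. View $F$ as a map $V\to\fcv$ satisfying
\[
F(v)v'=(-1)^{|v||v'|}F(v')v. \tag{2.1}
\]
Since $\fv$ has depth $1$, we have $F(V_{\le h-2})=0$. By (2.1), every $F(v)$ kills
$V_{\le h-2}$.

\emph{Step 1: $h=2$ and $t=3$.} If $h\ge3$, an element $Z+cd$ of
$F(V_h)\subset\fv_0\oplus\Kee d$ kills $V_0$ and $V_1$. Then $[Z,W]$ kills $V_1$,
so $Z=0$ and hence $c=0$. This contradicts $\lambda_F\ne0$. Thus
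$2\le t-1\le h\le2$.

\emph{Step 2: if $h=2$ and $\dim V_0=1$, then $V\cong\Pi^\varepsilon\Vol_0$.}
This step does not use $F$. The algebra $\fv_0$ acts on $V_0$ by a character
$\kappa\Div$. The projection $V\to V_0$ embeds $V$ into the module coinduced from
this character of $\fv_{\geq0}$, which consists of the formal $\kappa$-densities.
The image is generated by $1$, so it lies in $\Vol^\kappa$.

The field $\tau\partial_i$ sends $1$ to $\pm\kappa\partial_i\tau$ and kills
$V_1\oplus V_2$. By faithfulness $\kappa\ne0$, and so $V=A_{\le2}$. By (0.1) the
same field sends $x_i$ to $(1-\kappa)\tau$. Hence $\kappa=1$.

\emph{Step 3: the modules $\Pi^\varepsilon\Vol_0$ for $t=3$.} Each $F(v)$ has
degree at most $0$ and kills $1$. So it acts on $A_{\le2}$ as an ordinary affine
vector field, and $\lambda_F(v)$ is minus the divergence of that field. By (2.1),
$F(v)v'=B(v,v')$ for a symmetric biderivation $B$ with constant coefficients.
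Conversely, every such $B$ defines an element of $\fg_1$.

For $p\ne2$, these $B$ are the combinations of the expressions
$\zeta v\cdot\zeta'v'+(-1)^\varepsilon\zeta'v\cdot\zeta v'$ with even
$\zeta,\zeta'\in W$. Such an expression contributes
$(1+(-1)^\varepsilon)\zeta\zeta'v$ to $\Div B(v,\cdot)$. Thus $\Vol_0$ is
exceptional and $\Pi\Vol_0$ is not.

For $p=2$ we get $\Div B(v,\cdot)=\sum B_{ii}\partial_i^2v$. This vanishes in
case (I). In case (III) it does not, and there $\partial_1:\bA\to\Vol_0$ is an
isomorphism.

\emph{Step 4: if $\dim V_0>1$, then $V\cong\Pi\bA$.} Now $\fv_0$ is $\fgl(3)$ or
$\fgl(1|1)$, since it is $\fgl(1)$ in case (III). Let $\fa\supset F(V_2)$ be the
annihilator of $V_0$ in $\fv_0\oplus\Kee d$. It projects isomorphically onto a
nonzero ideal of $\fv_0$. We claim that this ideal is $\Kee E$.

Any other nonzero ideal of $\fgl(3)$ contains $\fsl(3)$. Being perfect, $\fsl(3)$
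would then kill $V_0$. Any other nonzero ideal of $\fgl(1|1)$ contains an odd
matrix unit, say $e_{12}$. Then $e_{12}$ and $E=[e_{12},e_{21}]$ would kill
$V_0$. So would $e_{21}$, because $e_{21}V_0$ would be a proper submodule. In both
cases we would get $\dim V_0=1$, which proves the claim.

Thus $\fa=\Kee E'$, where $E'=E+cd$. Here $c\ne0$ because $\lambda_F\ne0$. The
operator $E'$ acts on $V_j$ as $j$. On $V_2$ we have $F(v)=\varphi(v)E'$ with
$\varphi\ne0$. If $p\ne2$, then (2.1) on $V_2\times V_2$ reads
$\varphi(v)v'=(-1)^{|v||v'|}\varphi(v')v$. So $V_2$ is one-dimensional and even.

Let $p=2$. We first show that $\dim V_1\ge3$. Otherwise the simple algebra
$\fsl(3)$ kills $V_1$, and the irreducible quotient $V_0$ of $W\otimes V_1$ has
dimension $3$. If $Y\in\fv_1$ kills $V_0$, then $[W,Y]\subset\fa\cap\fv_0=0$, so
$Y=0$. Hence the $9$-dimensional space $\fv_1$ embeds into $\Hom(V_0,V_1)$, whose
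dimension is at most $6$. This is a contradiction.

Now (2.1) gives $F(v_1)v_2=\varphi(v_2)v_1$ for $v_j\in V_j$. So $F:V_1\to W$ is
injective, hence bijective, and $W$ kills $\ker\varphi$. Again $\dim V_2=1$.

For every $p$, Step 2 applied to $V^*$ shows that $V\cong\Pi^\varepsilon\bA$. If
$p\neq2$, then $\varepsilon=1$, since $\tau$ is odd and $V_2$ is even.

It remains to see that $\Pi\bA$ is exceptional in cases (I) and (II). This
follows from Theorem 3.2, whose proof is independent of the present one: the
field $D(0,e_{21},0)$ has $\lambda|_{\xi=0}=y$.
\end{proof}

\ssec{2.2. The list for $V=\Pi^\varepsilon\bA$} If $t\ge4$, or if $t=3$, $p\ne2$
and $\varepsilon=0$, the prolong consists of the fields $D_f+cd$ with
$c\in\Kee$. Here $d$ is the grading operator.

If $t\le2$, then $\fcv$ acts as the whole of $\fgl(V)$. This is clear for $t=1$,
and for $t=2$ the pair $(\dim\fcv,\dim V)$ is $(9,3)$ or $(4,2)$. So the prolong
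consists of all vector fields on $V$.

In case (III) write $z=ux+\xi x^{(2)}+yx^{(3)}$ and
$D=Q\partial_u+P\partial_\xi+R\partial_y$. The matrices of $d$ and of the four
fields $x^{(k)}\partial_x$ span the space of Jacobians defined by
\[
Q_u=R_y,\qquad P_u=R_\xi,\qquad Q_\xi=P_y,\qquad Q_y=0.
\]
The first three equations say that $R\,du+P\,d\xi+Q\,dy$ is closed. Hence
\[
D=H_y\partial_u+H_\xi\partial_\xi+H_u\partial_y,\qquad H_{yy}=0.
\]
The bracket of generating functions is $H_yH'_u+H_\xi H'_\xi+H_uH'_y$. This is a
non-alternating Hamiltonian algebra, cf.\ \cite{Lin}.

Only $V=\Pi\bA$ in cases (I) and (II) is left.

\section*{\S 3. The differential equations and their solution}

From now on we are in case (I) or (II), with $V=\Pi\bA$ and $\fg=(V,\fcv)_*$. The
superdimension of $V$ is $(4|3)$ or $(3|2)$, respectively. Write
\[
z=u+\xi\tau+y\tau,\qquad u=\sum u_ix_i,\qquad \xi=\sum\xi_i\partial_i .
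\]
The coordinates on $V$ are $u_i,\xi_i,y$. Thus $u$ is an odd element of $A_1$,
$\xi$ is an even element of $W$, and $y$ is even. In the same way write
$\Phi=Q+P\tau+R\tau$, with $Q$ valued in $A_1$ and $P$ valued in $W$.

Below, $b$ is a constant odd element of $A_1$, and $\eta,\eta'$ are constant even
elements of $W$. We abbreviate $\nabla_{\eta\tau}$ to $\nabla_\eta$. Elements of $W$
differentiate only in $x$, so even $W$-valued functions commute with each other.
Applying $\eta$ to $b\tau=0$ gives
\[
b\cdot\eta\tau=-\eta(b)\tau, \tag{3.1}
\]
and this holds for even $b$ too. For an odd scalar function $H$ put
\[
\grad H=\sum\frac{\partial H}{\partial u_i}\partial_i,\qquad\text{and let}\qquad
\Delta=\sum(-1)^{|u_i|}\partial_i\frac{\partial}{\partial u_i}.
\]
Then $(\grad H)(b)=\nabla_bH$ and $(\grad H)\tau=-\Delta(H\tau)$. Also $\Delta^2=0$,
because the summands of $\Delta$ anticommute and have square zero.

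\begin{stm}{3.1. Lemma}
A field $D$ lies in $\fg$ if and only if there is a function $\mu$ such that, for
all $b$ and $\eta$,
\begin{align}
(\nabla_\eta P)(b)+\eta(\nabla_bQ)&=\mu\,\eta(b), \tag{3.2}\\
\Delta Q+\partial_yR&=2\mu, \tag{3.3}\\
\nabla_\eta R&=-\eta\Delta(P\tau), \tag{3.4}\\
\nabla_\eta Q=(\partial_yP)\eta\tau,\qquad\partial_yQ&=0. \tag{3.5}
\end{align}
In that case $\lambda_D=\Delta Q-\mu$.
\end{stm}

\begin{proof}
In (0.3) write $Z=Z_{-1}+Z_0+Z_1+Z_2$ and put $\mu=\Delta Q-\lambda$.

For $v\in A_1$ the condition reads $Zx_i\equiv\partial\Phi/\partial u_i-\lambda x_i$.
It defines $Z_0,Z_1,Z_2$ and imposes no restriction. In both cases
$\sum(-1)^{|u_i|}=3$ in $\Kee$. Therefore
\[
\Div Z_0=3\lambda-\Delta Q,\qquad \Div Z_1=-\Delta(P\tau).
\]

For $v=\tau$, using (0.1), the condition becomes $\partial_yQ=0$,
$\partial_yP=Z_{-1}$ and $\partial_yR=\lambda-\Div Z_0$. The second equation defines
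$Z_{-1}$. The third is (3.3), and it can also be written as
$\mu=\partial_yR+\lambda$.

Let $v=\eta\tau$. The component in $A_1$ is the first equation of (3.5). By (0.1)
and (3.1), the component in $A_3$ is
\[
(\nabla_\eta R)\tau=Z_1(\eta\tau)=\Delta(P\tau)\cdot\eta\tau=-\eta\big(\Delta(P\tau)\big)\tau,
\]
which is (3.4). The component in $A_2$ is
$(\nabla_\eta P)\tau=(Z_0+\lambda)\eta\tau$. By (3.1) it holds if and only if it
holds after multiplication by every $b$. The left side then becomes
$-(\nabla_\eta P)(b)\tau$. Since $Z_0\tau=(\partial_yR-\lambda)\tau$ and
$Z_0b=\nabla_bQ-\lambda b$, the right side becomes
\[
Z_0(b\cdot\eta\tau)-Z_0b\cdot\eta\tau+\lambda b\cdot\eta\tau
=\big(\eta(\nabla_bQ)-(\partial_yR+\lambda)\eta(b)\big)\tau .
\]
This is (3.2).
\end{proof}

Let $U$ be the divided power algebra in the $u_i$. Consider triples $(X,a,w)$ with
coefficients in $U$, where
\begin{itemize}
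\item $X$ is an odd $A_1$-valued function, that is, a vector field $\nabla_X$ in
$u$, whose divergence is $\Delta X$;
\item $a=(a_{ij})$ is a $2\times2$ matrix of even functions with $\tr a=-\Delta X$;
\item $w=\binom\alpha\beta$ is a column of even $W$-valued functions, that is, of
$1$-forms in $u$.
\end{itemize}
The trace condition merely determines $a_{22}$, so a triple consists of $3s+3$ free
functions. Put
\begin{gather*}
\omega=\alpha+y\beta,\qquad \mu=-a_{11}-a_{21}y,\qquad
\rho=a_{12}+(a_{22}-a_{11})y-a_{21}y^2,\\
H=\xi(X)+\beta\xi^{(2)}\tau-a_{21}\xi^{(3)}\tau .
\end{gather*}
The divided powers of $\xi$ are formed as in \S1, so that
$\nabla_\eta\xi^{(k)}=\eta\xi^{(k-1)}$.

\begin{stm}{3.2. Theorem}
Every element of $\fg$ has the form $D(X,a,w)$ for exactly one triple, where
\[
\begin{aligned}
Q&=X+\beta\xi\tau-a_{21}\xi^{(2)}\tau,\\
P&=\omega+\mu\xi-\grad H,\\
R&=\rho-\Delta\big(\omega\xi\tau+\mu\xi^{(2)}\tau\big).
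\end{aligned}\tag{3.6}
\]
Every triple occurs. The same holds for arbitrary heights of the coordinates, with
$U$ given the heights of the $u_i$. The heights of $\xi_i$ and $y$ are immaterial.
\end{stm}

\begin{proof}
We first check that (3.6) is a solution. We have $\partial_yP=\beta-a_{21}\xi$,
which gives (3.5). Next, $\nabla_\eta H=\eta(Q)$, so
$\nabla_\eta P=\mu\eta-\grad\eta(Q)$. This is (3.2). Since
$\Delta((\grad H)\tau)=-\Delta^2(H\tau)=0$, both sides of (3.4) equal
$-\Delta(\omega\eta\tau+\mu\eta\xi\tau)$. Finally,
$\Delta Q+\partial_yR=\Delta X+\partial_y\rho=2\mu$ by the trace condition.

Now let $(Q,P,R,\mu)$ be any solution. By (3.5), $(\partial_y^2P)\eta\tau=0$ for all
$\eta$, so $\partial_y^2P=0$. Differentiating (3.2) in $y$ gives
\[
\nabla_\eta\partial_yP=(\partial_y\mu)\eta, \tag{3.7}
\]
and hence $\partial_y^2\mu=0$. Differentiating (3.2) along $\eta'$ and using (3.5)
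gives
\[
(\nabla_{\eta'}\nabla_\eta P)(b)+(\nabla_b\partial_yP)\eta\eta'\tau=(\nabla_{\eta'}\mu)\,\eta(b).
\]
The left side is symmetric in $\eta$ and $\eta'$. Thus
$(\nabla_{\eta'}\mu)\eta=(\nabla_\eta\mu)\eta'$. As $s\ge2$, we may take $\eta,\eta'$ to be
multiples of different $\partial_i$. We conclude that $\mu$ does not depend on
$\xi$.

The values of $Q,P,R,\partial_yP,\mu,\partial_y\mu$ at $\xi=y=0$ for the solution
(3.6) are $X,\alpha,a_{12},\beta,-a_{11},-a_{21}$. They are arbitrary, and they
determine the triple. Since (3.2) determines $\mu$ from $D$, the triple is unique.

Subtract from the given solution the solution (3.6) with the same six values. The
difference has $\mu=0$. Then $\partial_yP=0$ by (3.7), $Q=0$ by (3.5), $P=0$ by
(3.2), and $R=0$ by (3.3) and (3.4).

As for heights, the exponent of $\xi_i$ in (3.6) never exceeds that of $x_i$ in
$\tau$, and $y$ enters only through $y$ and $y^2=2y^{(2)}$. So height $1$ suffices for
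these coordinates. The passage between $D$ and its triple, in either direction,
never raises the exponents of the $u_i$.
\end{proof}

We record the restrictions to $\xi=0$, which also determine the triple:
\[
Q=X,\qquad P=\omega,\qquad R=\rho,\qquad\lambda_D=a_{21}y-a_{22}. \tag{3.8}
\]

\section*{\S 4. The bracket}

Define the Lie derivative and a pairing of $1$-forms by
\[
(\cL_X\alpha)(b)=(\nabla_X\alpha)(b)+\alpha(\nabla_bX),\qquad
\langle\alpha,\beta\rangle=\alpha\big(\Delta(\beta\tau)\big).
\]
In case (I), $\alpha\beta\tau$ and $\langle\alpha,\beta\rangle$ are, up to signs,
$\alpha\times\beta$ and $\alpha\cdot\operatorname{curl}\beta$. The symbol $\swap$ stands for the
whole preceding expression with primed and unprimed letters exchanged.

\begin{stm}{4.1. Theorem}
We have $[D(X,a,w),D(X',a',w')]=D(X'',a'',w'')$, where
\[
\begin{aligned}
X''&=\nabla_XX'+\alpha\beta'\tau-\swap,\\
a''&=\nabla_Xa'+aa'+
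\begin{pmatrix}\langle\beta,\alpha'\rangle&-\langle\alpha,\alpha'\rangle\\
\langle\beta,\beta'\rangle&-\langle\alpha,\beta'\rangle\end{pmatrix}-\swap,\\
w''&=\cL_Xw'+aw'-\swap .
\end{aligned}\tag{4.1}
\]
\end{stm}

\begin{proof}
The bracket lies in $\fg$, so it suffices to compute its restrictions (3.8). At
$\xi=0$ the field $D$ equals $\nabla_X+\nabla_\omega+\rho\,\partial_y$. From (3.6) and
$\lambda'=\Delta Q'-\mu'$ we obtain, at $\xi=0$,
\begin{align*}
DQ'&=\nabla_XX'+\omega\beta'\tau,\\
(DP')(b)&=(\nabla_X\omega'+\rho\beta'+\mu'\omega)(b)-\omega(\nabla_bX'),\\
DR'&=\nabla_X\rho'+\rho\,\partial_y\rho'-\langle\omega,\omega'\rangle,\\
D\lambda'&=\nabla_X\lambda'+\rho a'_{21}+\langle\omega,\beta'\rangle .
\end{align*}
Antisymmetrize these expressions. The first gives $X''$, because
$\omega\beta'-\omega'\beta=\alpha\beta'-\alpha'\beta$. The second gives
$\omega''=\cL_X\omega'+\rho\beta'-\mu\omega'-\swap$. This is the formula for $w''$, since
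\[
\rho\beta'-\mu\omega'=(a_{11}\alpha'+a_{12}\beta')+y(a_{21}\alpha'+a_{22}\beta').
\]
In the last two take the coefficients of $1$ and $y$, and use (0.2):
\begin{align*}
a''_{12}&=\nabla_Xa'_{12}+a_{12}(a'_{22}-a'_{11})-\langle\alpha,\alpha'\rangle-\swap,\\
a''_{22}-a''_{11}&=\nabla_X(a'_{22}-a'_{11})-2a_{12}a'_{21}
-\langle\alpha,\beta'\rangle-\langle\beta,\alpha'\rangle-\swap,\\
a''_{22}&=\nabla_Xa'_{22}-a_{12}a'_{21}-\langle\alpha,\beta'\rangle-\swap,\\
a''_{21}&=\nabla_Xa'_{21}+(a_{22}-a_{11})a'_{21}+\langle\beta,\beta'\rangle-\swap .
\end{align*}
These four equalities are equivalent to the formula for $a''$.
\end{proof}

\begin{stm}{4.2. Theorem}
Give the even $u_i$ arbitrary heights $M_i$. If $p\ne2$, then $\fg$ is simple. If
$p=2$, then $[\fg,\fg]$ is simple and consists of the triples in which $a_{12}$ and
$a_{21}$ are divergences. It has codimension $2$ when all $M_i$ are finite, and equals
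$\fg$ otherwise.

For finite heights, $\dim\fg=12p^{M_1+M_2+M_3}$ in case {\rm(I)} and
$\dim\fg=18\cdot3^{M}$ in case {\rm(II)}.
\end{stm}

\begin{proof}
The dimensions follow from Theorem 3.2. Put $\fh=\fg$ if $p\neq2$. If $p=2$, let $\fh$ be
the space of triples described in the statement. The divergences are spanned by all
monomials of $U$ except the top one, if there is one. This gives the codimension.

For $p=2$ we have $a_{11}-a_{22}=\Delta X$, and (4.1) yields
\[
a''_{12}=\Delta(a'_{12}X+a_{12}X'+\alpha\alpha'\tau),\qquad
a''_{21}=\Delta(a'_{21}X+a_{21}X'+\beta\beta'\tau). \tag{4.2}
\]
So $[\fg,\fg]\subset\fh$ for every $p$, and it suffices to show that $\fh$ is simple.

Note that $\fh\supset\fg_{-1}\oplus\fg_0$. Let $I$ be a nonzero ideal of $\fh$. By repeated
differentiation $I$ meets $\fg_{-1}$, and by irreducibility $I\supset\fg_{-1}$. In
particular $I$ contains $\partial_y=D(0,e_{12},0)$. By (4.1) it then contains all
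$D(0,0,\binom\alpha0)$. Bracketing with $D(0,e_{21},0)$ shows that it contains all
$D(0,0,w)$.

The $X$-components $\alpha\beta'\tau$ of brackets of these elements span $U\otimes A_1$. It
remains to show that $I$ contains every $D(0,a,0)\in\fh$; here $\tr a=0$.

For $p\ne2$ this holds because $e_{12}$ generates $\fsl(2)\otimes U$ as an ideal. For $p=2$,
(4.2) shows that $I$ contains $\varphi e_{12}$ and $\psi e_{21}$ for all divergences
$\varphi,\psi$. Their bracket is the scalar matrix $\varphi\psi$. Since $U$ has three
indeterminates, every monomial is a product of two monomials that are divergences.
Hence $I=\fh$.
\end{proof}

\ssec{4.3. Remarks} For $p\ne2$ one can write $a=a_0-\frac12\Delta X$ with $a_0$ traceless.
Then $w$ becomes a pair of $1$-forms twisted by densities of weight $-\frac12$, as in
\cite{CK}. Keeping the trace inside $a$ is what makes (4.1) valid for $p=2$.

In case (II) put $\deg u_i=2$, $\deg\xi_i=1$ and $\deg y=0$. For $M=1$ the components of
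degrees $-2,\dots,6$ have superdimensions
\[
1|1,\quad2|2,\quad5|2,\quad4|4,\quad5|5,\quad4|4,\quad4|4,\quad2|2,\quad0|3 .
\]
These agree with the ones computed in \cite{BGL} for $\mathfrak{Bj}(3;N|3)$ with all
heights $1$. That algebra has a depth $1$ regrading on a $(3|2)$-dimensional space
\cite{KLS}. We expect the two algebras to be isomorphic, but we neither prove nor use
this.

\section*{\S 5. The structure preserved}

For even $f,g,h\in A$ put
\[
T(f,g,h)=fg\wedge h+gh\wedge f+hf\wedge g\ \in\ \Lambda^2\bA .
\]
This vanishes for $f=1$, so $T$ is a symmetric trilinear map on $\bA$. It is the boundary
map in degree $2$ of Connes' reduced cyclic complex \cite{Lo}. We regard $T$ as a constant
tensor field on $V=\Pi\bA$, with three lower and two upper indices.

\begin{stm}{5.1. Theorem}
In cases {\rm(I)} and {\rm(II)}, a vector field $D$ lies in $\fg$ if and only if
$\cL_DT=\lambda T$ for some function $\lambda$. In that case $\lambda=\lambda_D$.
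\end{stm}

\begin{proof}
Since $T$ is constant, $\cL_DT=-J\cdot T$, where $J$ is the Jacobian of $D$. Also
$d\cdot T=-T$. So the equation says that $J-\lambda d$ annihilates $T$. We must show that
the annihilator of $T$ in $\fgl(\bA)$ is $\fv$. It clearly contains $\fv$.

Let $\psi$ annihilate $T$. Lift it to an operator on $A$ with $\psi(1)=0$, and put
$\delta(f,g)=\psi(fg)-\psi(f)g-f\psi(g)$. The condition $\psi\cdot T=0$ reads
\[
\delta(f,g)\wedge h+\delta(g,h)\wedge f+\delta(h,f)\wedge g=0. \tag{5.1}
\]
Now let $f,g,h$ run over the monomial basis of $\bA$, which has $7$ or $5$ elements. The
Sign Rule inserts signs into (5.1), but they do not affect the argument.

Reducing (5.1) modulo $f$ and $g$, for two different $h\notin\{f,g\}$, shows that the class
of $\delta(f,g)$ lies in the span of $f$ and $g$. For $f\ne g$ let $c_{fg}$ be its coefficient
at $g$. For distinct $f,g,h$, the coefficient of $g\wedge h$ in (5.1) gives
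$c_{fg}=\pm c_{fh}$.

We are free to add a constant to each $\psi(f)$. Choose it so that $c_{fg}=0$ for one $g$,
and hence for all $g\ne f$. Then $\delta(f,g)\equiv0$ for $f\ne g$. Taking $g=f$ in (5.1) gives
$\delta(f,f)\wedge h=0$ for all $h\ne f$, so $\delta(f,f)\equiv0$ too. Thus $\delta$ takes constant
values.

Associativity of $A$ gives
\[
f\delta(g,h)-\delta(fg,h)+\delta(f,gh)-\delta(f,g)h=0 .
\]
For $f\ne h$ the coefficient of $f$ shows that $\delta(g,h)=0$. So $\psi$ is a derivation. In cases
(I) and (II) the $x_i$ generate $A$, and therefore $\psi=\sum\psi(x_i)\partial_i\in\fv$.
\end{proof}

\end{document}
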